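# Sending Differences Is Enough: A Short Proof of the Maddah-Ali–Tse Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Channel state feedback can provide a multiplexing gain even when it says nothing about the current channel. Maddah-Ali and Tse proved that a $K$-antenna transmitter with such feedback can deliver $K/(1+\frac12+\cdots+\frac1K)$ degrees of freedom to $K$ single-antenna receivers, and that this is optimal for i.i.d. channels. We give a short, self-contained proof, for messages of every order and with noise and the power constraint included. The scheme is given by one formula, which sends differences of overheard signals. Decodability follows by considering a largest set of receivers whose signal is nonzero. A direct count then shows that the scheme meets the outer bound. The recursion over message orders, the random combinations of overheard equations and the binomial identity of the original proof are not needed.

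## I. Introduction

A transmitter with $K$ antennas can serve $K$ receivers at once if it knows their current channels. Without channel state information at the transmitter (CSIT), statistically identical receivers share a single degree of freedom. Maddah-Ali and Tse [1] discovered that CSIT which is too old to predict anything still yields

$$\frac{K}{1+\frac12+\cdots+\frac1K}$$

degrees of freedom. They also found the optimal value when each message is intended for $j$ receivers.

Their proof has three parts. The first is a recursion that converts symbols wanted by $j$ receivers into random combinations wanted by $j+1$ receivers. The second is an outer bound based on capacity results for degraded channels and for channels without CSIT. The third is a binomial identity showing that the two answers agree. Later authors reduced the second part to an elementary entropy argument [2]–[4], which we follow. Can the other two parts be made equally direct?

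We show that they can, using a special case of the transmission strategy of [1].

- *Encoding:* Each set $S$ of receivers gets a block of time slots. Every member $r$ of $S$ has overheard the block of $S\setminus\{r\}$. The block of $S$ carries the differences of these overheard signals.
- *Decoding:* By linearity, it suffices to show that a receiver which hears only zeros was sent only zeros. This takes one step, with no need to track independent equations through the phases.
- *Optimality:* In the blocks of the sets with smallest member $m$, there are exactly $m$ data symbols per slot. The outer bound gives these symbols the weight $1/m$, so the bounds coincide.

Why are differences enough? If they vanish, all the overheard signals are equal. If one receiver heard zero, then all of them are zero. The decoding proof needs no other property of the combinations.

Section II states the results. Section III proves achievability, Section IV the outer bound, and Section V their agreement. Section VI derives the DoF region. Section VII identifies what is taken from earlier work, and Section VIII concludes.

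## II. Problem Formulation and Main Results

The transmitter has $M$ antennas, and receiver $r\in\{1,\ldots,K\}$ observes

$$y_r[t]=\mathbf h_r^\dagger[t]\,\mathbf x[t]+z_r[t],\qquad \mathbb E\|\mathbf x[t]\|^2\le P .$$

The noise samples are i.i.d. $\mathcal{CN}(0,1)$. All nodes learn $\mathbf H[t]=[\mathbf h_1[t],\ldots,\mathbf h_K[t]]$ one slot later. For each nonempty set $S$ of receivers there is a uniformly distributed message $W_S$ of rate $R_S$, which every member of $S$ must decode. Its *order* is $|S|$. The messages, the noise and the channel process are mutually independent.

Let $\mathsf{DoF}^*_j(M,K)$ be the limit, as $P\to\infty$, of the sum capacity for order-$j$ messages divided by $\log P$. Our lower bounds hold for the limit inferior and our upper bounds for the limit superior. Logarithms have base two.

As in [1], $\mathbf H[t]$ is assumed to have full rank almost surely. This means that any $\min\{M,K\}$ of its columns are linearly independent. We speak of *i.i.d. fading* when the vectors $\mathbf h_r[t]$ are i.i.d. over both $r$ and $t$. In that case it is understood that $\mathbb E\log(1+\|\mathbf h_r[t]\|^2)<\infty$, since otherwise the capacity is infinite.

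We prove Theorems 1–3 and Corollary 1 of [1], with the same numbering.

**Theorem 1.** *For a stationary ergodic channel process and $M\ge K-j+1$,*

$$\mathsf{DoF}^*_j(M,K)\ \ge\ \frac{K-j+1}{j\left(\frac1j+\frac1{j+1}+\cdots+\frac1K\right)}. \tag{1}$$

**Theorem 2.** *For i.i.d. fading and every $M$,*

$$\mathsf{DoF}^*_j(M,K)\ \le\ \binom Kj\Bigg/\sum_{m=1}^{K-j+1}\frac{\binom{K-m}{j-1}}{\min\{m,M\}}. \tag{2}$$

**Corollary 1.** *For i.i.d. fading and $M\ge K-j+1$, equality holds in (1).*

**Theorem 3.** *For i.i.d. fading and $M=K$, the DoF region of the order-one messages consists of the nonnegative vectors $(d_1,\ldots,d_K)$ with $\sum_{i=1}^K d_{\pi(i)}/i\le1$ for every permutation $\pi$.*

**Remark:** For $M\ge K$, our rank assumption is the ordinary one. For $M<K$, it is the form used by the scheme of [1], and rank $M$ alone would not suffice. For example, if $M=2$, $K=3$ and $\mathbf h_1=0$, then $\mathsf{DoF}^*_2\le1<\frac65$. Under i.i.d. fading the two forms agree. Indeed, if $M$ columns are dependent with positive probability, then by Fubini's theorem some fixed proper subspace contains one column, and hence all $K$ columns, with positive probability.

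## III. Achievable Scheme for Theorem 1

Time is divided into frames, and each frame into blocks labeled by sets of receivers. We write $v_r(S)$ for the vector of noiseless outputs $\mathbf h_r^\dagger[t]\mathbf x[t]$ of receiver $r$ during block $S$. The transmitter can compute this vector once the block has ended. We omit braces where convenient. Two examples illustrate the rule; the general proof does not depend on them.

### A. Achievable Schemes for $M=K=2$ and $M=K=3$

With two receivers, blocks $1$ and $2$ each carry two data symbols in one slot. Block $12$ carries $v_2(1)-v_1(2)$ in a third slot. Up to a sign, this is the scheme of [1] achieving $\frac43$.

With three receivers, the frame is as follows.

| Block | Slots | Symbols per slot | Content |
|---|---|---|---|
| $1,\ 2,\ 3$ | 2 each | 3 | six data symbols each |
| $12$ | 1 | 2 | $v_2(1)-v_1(2)$ |
| $13$ | 1 | 2 | $v_3(1)-v_1(3)$ |
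| $23$ | 1 | 2 | $v_3(2)-v_2(3)$ |
| $123$ | 2 | 1 | $v_2(13)-v_1(23),\ \ v_3(12)-v_1(23)$ |

It carries 18 data symbols in 11 slots.

### B. General Proof of Achievability

We first fix a matrix $\mathbf G\in\mathbb C^{M\times(K-j+1)}$, and let $\mathbf G_b$ denote its first $b$ columns. For any $b\le K-j+1$ receivers, their channel vectors form a matrix $\mathbf H'$ of rank $b$. Hence $\det(\mathbf H'^\dagger\mathbf G_b)$ is a nonzero polynomial in $\mathbf G$. By Fubini's theorem and stationarity, one fixed $\mathbf G$ makes all these determinants nonzero in all slots, almost surely.

To *send* a vector $w\in\mathbb C^b$ means to transmit $\mathbf G_bw$. Thus:

> $(\ast)$ If a nonzero vector of $b$ symbols is sent, then among any $b$ receivers at least one has a nonzero noiseless output.

**Encoding.** A frame has one block for each set $S$ of size $s\ge j$, in order of increasing size. The block has $\ell_s$ slots, and $b_s$ symbols are sent in each, where

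$$\ell_s=(s-1)!\,(K-s)!,\qquad b_s=K-s+1 .$$

With $m=\min S$, the content of the block is

$$
w(S)=\begin{cases}
b_j\ell_j\text{ data symbols intended for }S, & s=j,\\[4pt]
\big(v_r(S\setminus r)-v_m(S\setminus m)\big)_{r\in S\setminus m}, & s>j.
\end{cases}\tag{3}
$$

The differences involve only earlier blocks. They fill the block exactly, because $(s-1)\ell_{s-1}=b_s\ell_s$.

The blocks of size $s$ together take $\binom Ks\ell_s=K!/s$ slots. A frame therefore carries $D$ data symbols in $L$ slots, where

$$D=(K-j+1)\frac{K!}{j},\qquad L=K!\sum_{s=j}^K\frac1s .$$

The ratio $D/L$ is the right-hand side of (1).

**Decoding.** The following lemma replaces the recursion over message orders.

**Lemma 1.** *Given the channel matrices, the noiseless outputs of receiver $r$ determine $w(S)$ linearly for every block $S$ containing $r$.*

*Proof.* All signals are linear in the data. It therefore suffices to assume that all noiseless outputs of $r$ are zero, and to show that $w(S)=0$ whenever $r\in S$.

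Otherwise, take a largest $S\ni r$ with $w(S)\ne0$. Apply $(\ast)$ to receiver $r$ and the $K-|S|$ receivers outside $S$. Since $v_r(S)=0$, some $k\notin S$ has $v_k(S)\ne0$.

Let $T=S\cup\{k\}$. By maximality $w(T)=0$, so by (3) the vectors $v_i(T\setminus i)$, $i\in T$, are all equal. Then $v_k(S)=v_r(T\setminus r)=0$, a contradiction. ∎

At the level of counting noiseless equations, which is the level used in [1], Theorem 1 is now proved. We next supply the routine passage to reliable communication.

### C. Noise and the Power Constraint

Let $u$ be the vector of data symbols in a frame. The input prescribed for slot $t$ is $\mathbf A_tu$, where $\mathbf A_t$ depends on earlier channel matrices of the frame. Each receiver applies the linear map of Lemma 1, chosen measurably by using the pseudoinverse, to its actual outputs. It obtains its data symbols plus errors that depend only on the channels and the noise in the frame.

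Call the frame *good* if all these errors have magnitude less than $C$, and $\|\mathbf A_tu\|\le C\|u\|_\infty$ for all $t$ and $u$. This event depends on neither the data nor $P$. Given $0<\epsilon<1/(2L)$, choose $C$ so that a frame is bad with probability less than $\epsilon$.

Take the data symbols from the $Q=q^2$ points

$$2C(a+b\sqrt{-1}),\qquad a,b\in\{0,\ldots,q-1\},\qquad q=\big\lfloor\sqrt P/(3C^2)\big\rfloor .$$

The transmitter stays silent whenever the prescribed input has norm greater than $\sqrt P$, so the power constraint holds. In a good frame this never happens, and rounding recovers every symbol.

The channel and the independent i.i.d. noise are jointly stationary and ergodic. Apply the ergodic theorem to the event that a frame started at time $t$ would be bad. With probability tending to one, at most $\epsilon LN$ of the first $LN$ starting times are bad. In particular, at most $\epsilon LN$ of the first $N$ frames are bad.

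Protect each of the $D$ symbol positions across these $N$ frames by a code of minimum Hamming distance greater than $2\epsilon LN$. In Gilbert's greedy construction [10], each chosen codeword excludes at most $2^NQ^{2\epsilon LN}$ of the $Q^N$ words. Each position therefore reliably carries at least

$$(1-2\epsilon L)\log Q-1=(1-2\epsilon L)\log P-O(1)$$

bits per frame. Letting $P\to\infty$ and then $\epsilon\to0$ gives $D/L$ degrees of freedom, shared equally among the messages. This proves Theorem 1. ∎

**Remark:** A feedback delay of $\Delta$ slots is handled by interleaving $\Delta$ frames.

## IV. Outer-Bound

We prove Theorem 2 by the entropy method of [2]–[4]. Consider codes of length $n$ with vanishing error probability. Let $Y_i$ collect all outputs of receivers $1,\ldots,i$. Let $U_i$ collect the messages $W_S$ with $\min S\le i$, so that $U_0$ is empty.

Differential entropies $h(\cdot)$ are conditioned on all channel matrices. We subtract $\log\pi e$ per sample, so that the noise has entropy zero. Define

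$$A_i=h(Y_i\mid U_{i-1}),\qquad B_i=h(Y_i\mid U_i),\qquad \mu_i=\min\{i,M\}.$$

Conditioning on the inputs shows that $B_i\ge0$. Since $\mathbf x[t]$ is independent of $\mathbf H[t]$, the Gaussian maximum-entropy bound shows that these quantities are finite, and that

$$A_1\le n\,\mathbb E\log(1+\|\mathbf h_1\|^2P)\le n(\log P+O(1)).$$

Receiver $i$ decodes every $W_S$ with $\min S=i$. By Fano's inequality,

$$n\sum_{S:\,\min S=i}R_S\le A_i-B_i+o(n). \tag{4}$$

**Lemma 2.** *There is a function $\delta(P)=o(\log P)$, independent of the code, such that for $1\le i<K$,*

$$\frac{A_{i+1}}{\mu_{i+1}}\le\frac{B_i}{\mu_i}+n\,\delta(P).$$

*Proof.* By the chain rule, $A_{i+1}-B_i=h(y_{i+1}[1],\ldots,y_{i+1}[n]\mid Y_i,U_i)$.

Suppose first that $i<M$. Let $V_t$ consist of $U_i$ and the outputs of receivers $1,\ldots,i$ before time $t$. For each $r\le i$, dropping conditions gives

$$
\begin{aligned}
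A_{i+1}-B_i&\le\sum_{t=1}^n h\big(y_{i+1}[t]\mid V_t,y_1[t],\ldots,y_{r-1}[t]\big)\\
&=\sum_{t=1}^n h\big(y_r[t]\mid V_t,y_1[t],\ldots,y_{r-1}[t]\big).
\end{aligned}
$$

For the equality, interchange receivers $r$ and $i+1$ in slot $t$. This preserves the joint distribution, because the pairs $(\mathbf h_k[t],z_k[t])$ are i.i.d. and independent of $\mathbf x[t]$, $V_t$ and the other channel matrices taken together.

Summing over $r$ and using the chain rule gives $i(A_{i+1}-B_i)\le B_i$. This is the claim, with no error term.

Now suppose that $i\ge M$. In each slot we can write $\mathbf h_{i+1}^\dagger=\sum_{r\le M}a_r\mathbf h_r^\dagger$. Given the channel matrix of that slot, $y_{i+1}-\sum_{r\le M}a_ry_r$ is noise of variance $1+\|a\|^2$. Also, $y_{i+1}$ has second moment at most $1+\|\mathbf h_{i+1}\|^2P$. Hence $A_{i+1}-B_i\le n\,\delta(P)$, where

$$\delta(P)=\mathbb E\log\Big(1+\min\big\{\|a\|^2,\ \|\mathbf h_{i+1}\|^2P\big\}\Big).$$

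After division by $\log P$, the integrand tends to zero. For $P\ge2$ it is at most $1+\log(1+\|\mathbf h_{i+1}\|^2)$. Dominated convergence gives $\delta(P)=o(\log P)$. ∎

Divide (4) by $\mu_i$ and sum over $i$. By Lemma 2 the sum telescopes, and letting $n\to\infty$ gives

$$\sum_S\frac{R_S}{\mu_{\min S}}\le\log P+o(\log P). \tag{5}$$

The same inequality holds for every renumbering of the receivers. A uniformly random renumbering turns a given $j$-set into a uniformly random one, and $\binom{K-m}{j-1}$ of the $j$-sets have minimum $m$. Averaging (5) therefore gives every order-$j$ rate the coefficient

$$\binom Kj^{-1}\sum_{m=1}^{K-j+1}\binom{K-m}{j-1}\frac1{\mu_m}.$$

This proves Theorem 2. ∎

**Remark:** For Corollary 1, the sum over $i$ can stop at $K-j+1\le M$. Only the first case of Lemma 2 is then needed.

## V. Tightness for $M\ge K-j+1$

In Section III we counted slots by the size of $S$. We now count them by its smallest member, which we call the *leader* of the block.

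**Lemma 3.** *If the blocks with leader $m$ have $L_m$ slots and contain $D_m$ data symbols in total, then $D_m=mL_m$.*

*Proof.* In a block $T$ with leader $m$ and $|T|>j$, the difference indexed by $r$ has one entry for each slot of block $S=T\setminus r$. That block also has leader $m$. Hence the difference symbols in the blocks with leader $m$ correspond bijectively to the pairs

$$(\text{a slot of a block }S\text{ with leader }m,\ \text{ a receiver }r>m\text{ outside }S).$$

If $|S|=s$, there are $K-s-(m-1)=b_s-m$ such receivers. So each slot carries $b_s$ symbols and accounts for $b_s-m$ difference symbols. Summing over the slots and subtracting leaves $mL_m$ data symbols. ∎

Every $j$-set has the same number of data symbols, so $D_m=D\binom{K-m}{j-1}\big/\binom Kj$. Therefore

$$\frac LD=\frac1D\sum_m\frac{D_m}{m}=\binom Kj^{-1}\sum_{m=1}^{K-j+1}\binom{K-m}{j-1}\frac1m .$$

When $M\ge K-j+1$, this says that $D/L$ equals the upper bound (2). Corollary 1 follows. ∎

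For example, the 11 slots of Section III-A split as $6+3+2$ among leaders $1$, $2$ and $3$, each of which has six data symbols.

## VI. The DoF Region for $K=M$

The inequalities of Theorem 3 are necessary by (5). For sufficiency, take a point satisfying them and number the receivers so that $d_1\ge\cdots\ge d_K$. Put $d_{K+1}=0$.

For each $k$, run the order-one scheme for receivers $1,\ldots,k$ during a fraction $(d_k-d_{k+1})\sum_{i\le k}\frac1i$ of the time. Receiver $r$ obtains $\sum_{k\ge r}(d_k-d_{k+1})=d_r$ degrees of freedom. The fractions add up to $\sum_i d_i/i\le1$. This proves Theorem 3. ∎

## VII. Connections with Earlier Proofs

The theorems and the transmission strategy are due to Maddah-Ali and Tse [1]. This includes one block for each set, $K-s+1$ symbols per slot, and $s-1$ combinations of $s$ overheard signals. The use of differences to exchange values held by several parties is a familiar device of network coding.

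The most compact $K$-receiver account of the scheme that we know is that of Zhang and Elia [5]. It obtains phase durations proportional to $1/s$, uses unspecified linear combinations, and decodes backward through the phases, working up to the noise level. The factorial block lengths appear, up to a factor $K$, in Rassouli, Hao and Clerckx [4]. He, Yang and Piantanida [6] give a different derivation that treats noise fully, using joint source-channel coding for channels that are i.i.d. in time. Here the explicit rule (3) lets the maximal-set argument of Lemma 1 take the place of backward decoding.

We claim no new method for the outer bound. The first case of Lemma 2 is the statistical equivalence of channel outputs used by Vaze and Varanasi [2]. The weighted telescoping sum appears in Chen, Yang and Elia [3] and in [4]. We have written out the argument so that no capacity theorem has to be quoted.

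Schemes indexed by subsets were also developed for the packet erasure broadcast channel by Wang [7] and by Gatzianas, Georgiadis and Tassiulas [8]. Ghorbel, Kobayashi and Yang [9] describe the correspondence between the two channels. Grouping blocks by a distinguished member comes from the duration calculations in that literature [8], [9]. In Lemma 3, a bijection gives the total for each group without using the formula for the block lengths. This replaces the appendix of [1]. Finally, the decomposition of a sorted vector in Section VI is standard, and it replaces the induction and corner-point analysis of [1].

## VIII. Conclusions

The optimal degrees of freedom with stale CSIT follow from three short arguments. Differences of overheard signals prevent a nonzero block from being hidden from any of its members. The symmetry of the receivers shows that a symbol whose first intended receiver is $m$ costs at least $1/m$ of a slot in the outer bound. Counting the blocks by their leaders shows that the scheme pays exactly this cost.

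## References

[1] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, vol. 58, no. 7, 2012. arXiv:1010.1499.

[2] C. S. Vaze and M. K. Varanasi, "The degrees of freedom region and interference alignment for the MIMO interference channel with delayed CSI," arXiv:1101.5809.

[3] J. Chen, S. Yang, and P. Elia, "On the fundamental feedback-vs-performance tradeoff over the MISO-BC with imperfect and delayed CSIT," arXiv:1302.0806.

[4] B. Rassouli, C. Hao, and B. Clerckx, "DoF analysis of the K-user MISO broadcast channel with hybrid CSIT," arXiv:1503.00916.

[5] J. Zhang and P. Elia, "The synergistic gains of coded caching and delayed feedback," arXiv:1604.06531.

[6] C. He, S. Yang, and P. Piantanida, "A novel transmission scheme for the K-user broadcast channel with delayed CSIT," arXiv:1705.05255.

[7] C.-C. Wang, "Capacity of 1-to-K broadcast packet erasure channels with channel output feedback," arXiv:1010.2436.

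[8] M. Gatzianas, L. Georgiadis, and L. Tassiulas, "Multiuser broadcast erasure channel with feedback – capacity and algorithms," arXiv:1009.1254.

[9] A. Ghorbel, M. Kobayashi, and S. Yang, "Content delivery in erasure broadcast channels with cache and feedback," arXiv:1602.04630.

[10] E. N. Gilbert, "A comparison of signalling alphabets," *Bell Syst. Tech. J.*, vol. 31, pp. 504–522, 1952.
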